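\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\setr}[1]{\llbracket #1 \rrbracket}

\title[Stability of the B.H. Neumann groups]{A short proof that the B.H. Neumann groups are permutation stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levit and Lubotzky proved that all invariant random subgroups of the B.H. Neumann groups are co-sofic, and thereby obtained uncountably many $2$-generated permutation stable groups. We give a short proof in which the only input from ergodic theory is Poincar\'e recurrence.
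\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For two permutations $\alpha,\beta\in\Sym(n)$, let $d_n(\alpha,\beta)$ be the proportion of points at which they differ. A sequence of maps $f_n\colon G\to\Sym(n)$ defined on a group $G$ is an \emph{almost-homomorphism} if $d_n(f_n(gh),f_n(g)f_n(h))\to0$ for all $g,h\in G$.

\begin{definition}
A finitely generated group $G$ is \emph{permutation stable} if for every almost-homomorphism $f_n$ there are homomorphisms $\varphi_n\colon G\to\Sym(n)$ such that $d_n(f_n(g),\varphi_n(g))\to0$ for all $g\in G$.
\end{definition}

Early examples were the finite groups \cite{GR} and the finitely generated abelian groups \cite{AP}. Many later ones come from a criterion of Becker, Lubotzky and Thom. An \emph{invariant random subgroup} of $G$ is a Borel probability measure on the space of subgroups of $G$ that is preserved by conjugation. It is \emph{co-sofic} if it is a weak-$*$ limit of invariant random subgroups giving full measure to the subgroups of finite index.

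\begin{theorem}[\cite{BLT}]
\label{thm:BLT}
For a finitely generated amenable group, permutation stability is equivalent to the co-soficity of all its invariant random subgroups.
\end{theorem}

Levit and Lubotzky applied this criterion to the lamplighter group \cite{LL1}, and then to a family of groups introduced by B.H. Neumann \cite{Neu}. The second application gave the following result.

\begin{theorem}[\cite{LL2}]
\label{thm:main}
The $2$-generated permutation stable groups fall into uncountably many isomorphism classes.
\end{theorem}

Here are Neumann's groups. Fix a strictly increasing sequence $\cP=(n_i)_{i\in\NN}$ of odd integers $n_i=2r_i+1\ge5$. Put $\setr{r}=\{-r,\ldots,r\}$ and $A_i=\Alt(\setr{r_i})$. Then $G(\cP)$ is the subgroup of $\prod_i A_i$ generated by $\sigma=(\sigma_i)$ and $\tau=(\tau_i)$, where
$$\sigma_i=(-r_i,-r_i+1,\ldots,r_i)\qquad\text{and}\qquad\tau_i=(-1,0,1).$$
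These groups are amenable and pairwise non-isomorphic (see \S\ref{sec:groups}), so Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{theorem}[\cite{LL2}]
\label{thm:IRS}
For every $\cP$, every invariant random subgroup of $G(\cP)$ is co-sofic. In particular $G(\cP)$ is permutation stable.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:IRS} by elementary means. The proof in \cite{LL2} rests on two substantial results. One is Vershik's classification of the invariant random subgroups of the finitary symmetric group \cite{Ver}. The other is Lindenstrauss' pointwise ergodic theorem \cite{Lin}, which enters through the Weiss approximations of \cite{LL1}. Recent work on related groups follows the same plan: Bradford \cite{Bra} uses Weiss approximations for generalized Neumann groups, and Atar and Levit \cite{AL} treat a linear analogue by first classifying the invariant random subgroups of the finitary special linear group. The Hilbert--Schmidt stability of $G(\cP)$ is proved in \cite{DLV} by way of character theory.

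Our proof uses no classification, ergodic theorem, F{\o}lner sequence or ergodic decomposition. Theorem~\ref{thm:BLT} is needed only to pass from co-soficity to stability, exactly as in \cite{LL2}.

\subsection*{Outline of the paper}
In \S\ref{sec:groups} we describe $G=G(\cP)$. Its derived subgroup $N$ is an ascending union of finite retracts of $G$, and $G$ maps onto the group $V=\Alt_{\mathrm{fin}}(\ZZ)\rtimes\ZZ$.

In \S\ref{sec:recurrence} we show that almost every subgroup, with respect to any invariant random subgroup of $G$, lies in $N$ or has finite index. Poincar\'e recurrence reduces this to a brief argument about supports of permutations in $V$, which takes the place of Vershik's theorem.

In \S\ref{sec:derived} we approximate the invariant random subgroups that live in $N$ by pulling them back along the retractions. The resulting measures are already invariant, so no averaging is required. The two parts are combined in \S\ref{sec:proof}.

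The structure theory of $G$, the division into two cases and, up to the choice of a modulus, the approximating subgroups of \S\ref{sec:derived} are taken from \cite{LL2}. What is new is the proof of each case, together with the short proof of Lemma~\ref{lem:index}. The idea of studying invariant random subgroups through the recurrence of individual subgroups is due to Glasner \cite{Gla} and Osin \cite{Osi}. Glasner and Lederle \cite{GL} used it to simplify the Nevo--Stuck--Zimmer theorem for groups such as $\mathrm{SL}_n(\ZZ)$. Exploiting disjoint supports is a classical device in simplicity proofs; see Zheng \cite{Zhe} for its use with invariant random subgroups.

\vspace{5pt}
\emph{Permutations act on the left, and $x^y$ stands for $y^{-1}xy$.}

\section{The structure of the B.H. Neumann groups}
\label{sec:groups}

Fix $\cP$ and write $G=G(\cP)$. We regard every permutation of $\setr{r_i}$ as a permutation of $\ZZ$ fixing all other integers. Then $A_1\le A_2\le\cdots$, and the union of these groups is the infinite simple group $A_\infty=\Alt_{\mathrm{fin}}(\ZZ)$ of finitely supported even permutations.

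\subsection*{Finite retracts}
For $i\in\NN$ consider the homomorphism
$$\rho_i\colon\prod_m A_m\to\prod_m A_m,\qquad \rho_i(g)=(g_1,\ldots,g_{i-1},g_i,g_i,g_i,\ldots).$$
Its image $L_i$ is isomorphic to $A_1\times\cdots\times A_i$, and $\rho_i$ is the identity on $L_i$. The ascending union $N=\bigcup_iL_i$ is the group of eventually constant sequences.

\begin{lemma}
\label{lem:structure}
The group $N$ is contained in $G$, and $G=N\rtimes\langle\sigma\rangle$ with $\langle\sigma\rangle\cong\ZZ$.
\end{lemma}

\begin{proof}
Put $c_j=\sigma^j\tau\sigma^{-j}$. For $|j|<r_m$ the $m$-th coordinate of $c_j$ is $(j-1,j,j+1)$, and these $3$-cycles generate $A_m$. Hence $M_i=\langle c_j:|j|<r_i\rangle$ lies in $L_i$ and maps onto each of $A_1,\ldots,A_i$. These are pairwise non-isomorphic simple groups, so the Jordan--H\"older theorem gives $|M_i|\ge|A_1|\cdots|A_i|=|L_i|$. Thus $M_i=L_i$. It follows that $N=\langle c_j:j\in\ZZ\rangle$ is the normal closure of $\tau$ in $G$, and so $G=N\langle\sigma\rangle$. Finally, if $k\ne0$ then $\sigma_m^k$ moves $n_m$ points as soon as $n_m>|k|$, whence $\sigma^k\notin N$.
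\end{proof}

Let $\ell\colon G\to\ZZ$ be the homomorphism with kernel $N$ and $\ell(\sigma)=1$. Since $N$ is locally finite, $G$ is amenable. Since $N$ is perfect, it is the derived subgroup of $G$.

\subsection*{The tail map}
For $g\in G$ and $x\in\ZZ$ the sequence $g_m(x)$ is eventually constant. Indeed, this is true for $g\in N$ and for $g=\sigma^{\pm1}$, and it passes to products. Denoting the eventual value by $t(g)(x)$, we obtain a homomorphism $t\colon G\to\Sym(\ZZ)$. It sends $g\in L_i$ to $g_i$, and it sends $\sigma$ to the shift $s\colon x\mapsto x+1$. Its image is therefore
$$V=A_\infty\rtimes\langle s\rangle,$$
and $t^{-1}(A_\infty)=N$. Consequently the kernel of $t$ is the ascending union $U=\bigcup_iU_i$ of the finite normal subgroups
$$U_i=A_1\times\cdots\times A_i\times\{e\}\times\{e\}\times\cdots\le L_{i+1}.$$

\begin{lemma}[Neumann]
\label{lem:distinct}
The isomorphism type of $G(\cP)$ determines $\cP$.
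\end{lemma}

\begin{proof}
As $V/A_\infty$ is torsion-free and $A_\infty$ is infinite and simple, $V$ has no non-trivial finite normal subgroup. So every finite normal subgroup of $G$ lies in some $U_i$. The composition factors of the finite normal subgroups of $G$ are thus exactly the groups $A_i$.
\end{proof}

\subsection*{Subgroups of finite index}
These can be recognized in the quotient $V$.

\begin{lemma}
\label{lem:index}
Let $H\le G$. If $t(H)$ has finite index in $V$, then $H$ has finite index in $G$.
\end{lemma}

\begin{proof}
The subgroup $HU$ has finite index in $G$ and is therefore finitely generated. It is the ascending union of the subgroups $HU_i$, so it equals one of them. Now $[HU_i:H]\le|U_i|<\infty$.
\end{proof}

\section{Invariant random subgroups and recurrence}
\label{sec:recurrence}

The space $\Sub(G)$ of subgroups of $G$ carries the topology induced from $\{0,1\}^G$. Thus $H_i\to H$ means that for each $g\in G$, the conditions $g\in H_i$ and $g\in H$ are equivalent for all large $i$.

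\subsection*{Weakly recurrent subgroups}
We need only the following weak form of the recurrence studied in \cite{Gla,Osi,GL}; compare \cite[Corollary 2.3]{Osi}.

\begin{definition}
A subgroup $H$ of a group $\Gamma$ is \emph{weakly recurrent} if for all $h\in H$ and $g\in\Gamma$ there are infinitely many $n\in\NN$ with $h^{g^n}\in H$.
\end{definition}

This property clearly passes to the image of $H$ in any quotient of $\Gamma$.

\begin{lemma}
\label{lem:poincare}
If $\mu$ is an invariant random subgroup of $G$, then $\mu$-almost every subgroup is weakly recurrent.
\end{lemma}

\begin{proof}
Poincar\'e's recurrence theorem says that under a probability measure preserving transformation, almost every point of a measurable set returns to that set infinitely often. Apply it to the transformation $H\mapsto gHg^{-1}$ and the set $\{H:h\in H\}$, for each of the countably many pairs $g,h\in G$.
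\end{proof}

\subsection*{Weakly recurrent subgroups of $V$}
The next proposition is the heart of the proof.

\begin{prop}
\label{prop:V}
A weakly recurrent subgroup $H\le V$ that is not contained in $A_\infty$ contains $A_\infty$, and hence has finite index in $V$.
\end{prop}

\begin{proof}
Put $K=H\cap A_\infty$, a normal subgroup of $H$. Choose $h\in H\cap A_\infty s^k$ with $k\ne0$. Note that $s^k$ commutes with no non-trivial element of $A_\infty$, because it preserves no non-empty finite set.

Let $z$ be any conjugate of $s$ in $V$. Then $z\in A_\infty s$, so we may write $h=uz^k$ with $u\in A_\infty$. Setting $u_n=u^{z^n}$, weak recurrence gives
\begin{equation}
\label{eq:return}
u_nz^k=h^{z^n}\in H\qquad\text{for infinitely many }n\in\NN.
\end{equation}
Since $z$ is a single infinite cycle, $\supp(u_n)=z^{-n}\supp(u)$ is disjoint from any given finite set for all large $n$.

\vspace{5pt}
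\emph{Step 1. The subgroup $K$ is normal in $A_\infty$.}
Given $w\in K$, take $n$ as in \eqref{eq:return} and so large that $u_n$ and $w$ have disjoint supports. Then
$$w^{z^k}=w^{u_nz^k}\in K.$$
The same argument applied to $h^{-1}$ gives $w^{z^{-k}}\in K$. Thus $z^k$ normalizes $K$. As $z$ was arbitrary, the normal closure of $s^k$ in $V$ normalizes $K$. This normal closure contains the non-trivial element $s^{-k}(s^k)^a\in A_\infty$ for any $e\neq a\in A_\infty$. By simplicity it contains all of $A_\infty$.

\vspace{5pt}
\emph{Step 2. The subgroup $K$ is non-trivial.}
Since $s^k$ is not central in $V$, we can choose $z$ with $z^k\ne h$, that is, with $u\ne e$. Take $n$ as in \eqref{eq:return} and so large that $u_n$ and $u$ have disjoint supports. Then $h^{z^n}h^{-1}=u_nu^{-1}$ is a non-trivial element of $K$.

\vspace{5pt}
As $A_\infty$ is simple, $K=A_\infty$. Hence $H$ contains the subgroup $A_\infty\langle s^k\rangle$, which has index $|k|$ in $V$.
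\end{proof}

\begin{cor}
\label{cor:dichotomy}
If $\mu$ is an invariant random subgroup of $G$, then $\mu$-almost every subgroup is contained in $N$ or has finite index in $G$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:poincare} it suffices to consider a weakly recurrent subgroup $H\le G$ not contained in $N$. Its image $t(H)$ is weakly recurrent in $V$ and is not contained in $A_\infty$. Now apply Proposition~\ref{prop:V} and Lemma~\ref{lem:index}.
\end{proof}

\section{Invariant random subgroups inside the derived subgroup}
\label{sec:derived}

For $H\le G$ and $i\in\NN$ define
$$K_i(H)=\{g\in G\::\:\rho_i(g)\in H\ \text{ and }\ \ell(g)\in i\ZZ\}.$$
This subgroup has finite index, since it contains the kernel of the homomorphism $G\to L_i\times\ZZ/i\ZZ$ given by $\rho_i$ and $\ell$. The map $K_i\colon\Sub(G)\to\Sub(G)$ is continuous, since it depends only on $H\cap L_i$.

\begin{prop}
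\label{prop:derived}
Let $\mu$ be an invariant random subgroup of $G$ such that $\mu$-almost every subgroup is contained in $N$. Then the measures $(K_i)_*\mu$ are invariant random subgroups and converge weak-$*$ to $\mu$. In particular $\mu$ is co-sofic.
\end{prop}

\begin{proof}
As $\rho_i$ and $\ell$ are homomorphisms, we have
$$K_i(H)^g=K_i\bigl(H^{\rho_i(g)}\bigr)\qquad\text{for all }g\in G.$$
The element $\rho_i(g)$ belongs to $G$ by Lemma~\ref{lem:structure}, so conjugation by it preserves $\mu$. Hence conjugation by $g$ preserves $(K_i)_*\mu$.

We claim that $K_i(H)\to H$ for every $H\le N$. If $g\in N$, then $\ell(g)=0$ and $\rho_i(g)=g$ for all large $i$, and for such $i$ we have $g\in K_i(H)$ if and only if $g\in H$. If $g\notin N$, then $g\notin H$, and $g\notin K_i(H)$ as soon as $i>|\ell(g)|$. This proves the claim. By dominated convergence,
$$\int f(K_i(H))\,d\mu(H)\xrightarrow{i\to\infty}\int f(H)\,d\mu(H)$$
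for every continuous function $f$ on the compact space $\Sub(G)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:IRS} and~\ref{thm:main}]
Let $\mu$ be an invariant random subgroup of $G=G(\cP)$. The closed set $\{H:H\le N\}$ is conjugation invariant. Conditioning on it and on its complement expresses $\mu$ as a convex combination of at most two invariant random subgroups. The first is co-sofic by Proposition~\ref{prop:derived}. The second gives full measure to the subgroups of finite index by Corollary~\ref{cor:dichotomy}. A convex combination of co-sofic invariant random subgroups is co-sofic, so $\mu$ is co-sofic.

The group $G(\cP)$ is $2$-generated and amenable, so it is permutation stable by Theorem~\ref{thm:BLT}. There are continuum many sequences $\cP$, and by Lemma~\ref{lem:distinct} they give pairwise non-isomorphic groups.
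\end{proof}

\begin{thebibliography}{DLV24}

\bibitem[AL26]{AL}
N.~Atar and A.~Levit, \emph{Invariant random subgroups of the finitary special linear group over a finite field}, arXiv:2611.03960.

\bibitem[AP15]{AP}
G.~Arzhantseva and L.~P\u{a}unescu, \emph{Almost commuting permutations are near commuting permutations}, J. Funct. Anal. \textbf{269} (2015), 745--757.

\bibitem[BLT19]{BLT}
O.~Becker, A.~Lubotzky and A.~Thom, \emph{Stability and invariant random subgroups}, Duke Math. J. \textbf{168} (2019), 2207--2234.

\bibitem[Bra26]{Bra}
H.~Bradford, \emph{Groups with arbitrarily poor permutation stability}, arXiv:2604.14903.

\bibitem[DLV24]{DLV}
A.~Dogon, A.~Levit and I.~Vigdorovich, \emph{Characters of diagonal products and Hilbert--Schmidt stability}, arXiv:2407.11608.

\bibitem[GL22]{GL}
Y.~Glasner and W.~Lederle, \emph{Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem}, arXiv:2208.14758.

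\bibitem[Gla17]{Gla}
Y.~Glasner, \emph{Invariant random subgroups of linear groups}, with an appendix by T.~Gelander and Y.~Glasner, Israel J. Math. \textbf{219} (2017), 215--270.

\bibitem[GR09]{GR}
L.~Glebsky and L.~M.~Rivera, \emph{Almost solutions of equations in permutations}, Taiwanese J. Math. \textbf{13} (2009), 493--500.

\bibitem[Lin01]{Lin}
E.~Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem[LL22a]{LL1}
A.~Levit and A.~Lubotzky, \emph{Infinitely presented permutation stable groups and invariant random subgroups of metabelian groups}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 2028--2063.

\bibitem[LL22b]{LL2}
A.~Levit and A.~Lubotzky, \emph{Uncountably many permutation stable groups}, Israel J. Math. \textbf{251} (2022), 657--678.

\bibitem[Neu37]{Neu}
B.~H.~Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

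\bibitem[Osi15]{Osi}
D.~Osin, \emph{Invariant random subgroups of groups acting on hyperbolic spaces}, arXiv:1510.07710.

\bibitem[Ver12]{Ver}
A.~M.~Vershik, \emph{Totally nonfree actions and the infinite symmetric group}, Mosc. Math. J. \textbf{12} (2012), 193--212.

\bibitem[Zhe19]{Zhe}
T.~Zheng, \emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms}, arXiv:1901.04428.

\end{thebibliography}

\end{document}
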